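# Impartial selection with polylogarithmically many winners and polylogarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cembrano, Fischer and Klimm showed that a deterministic impartial mechanism can select at most $k$ of $n$ vertices, all with indegree within about $n/k$ of the maximum. They asked whether this trade-off is optimal. We show that it is exponentially far from optimal: the number of selected vertices and the additive loss can both be polylogarithmic in $n$, with no restriction on outdegrees. We also show that a bounded loss is achievable if and only if $n^{\Omega(1)}$ vertices may be selected. Loss $1$ requires $\Theta(n)$ vertices, whereas loss $2$ requires only $O(n^{2/3}\log^{1/3}n)$.

## 1. Introduction

Let $n\ge2$ and $V=[n]$. Let $\mathcal G_n$ be the set of loopless digraphs on $V$, and $\mathcal G_n(d)$ the subset with all outdegrees at most $d$. Write $\delta(u,G)$ for the indegree of $u$ and $\Delta(G)$ for the maximum indegree. A *$v$-variant* of $G$ is a graph that differs from $G$ at most in the outgoing edges of $v$. The symbol $\log$ denotes the base-2 logarithm.

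A *$k$-selection mechanism* maps each graph $G$ to a set $f(G)$ of at most $k$ vertices.

- It is *impartial* if $v\in f(G)\iff v\in f(G')$ whenever $G'$ is a $v$-variant of $G$.
- It is *$\alpha$-min-additive* if $\delta(v,G)\ge\Delta(G)-\alpha$ for all $v\in f(G)$, and $f(G)\ne\emptyset$ whenever $\Delta(G)>\alpha$.

For an integer $\alpha\ge1$, let $K(n,\alpha)$ be the least $k\ge1$ for which $\mathcal G_n$ admits an impartial $\alpha$-min-additive $k$-selection mechanism.

### Previous results

Extending work of Tamura and Ohseto [10], Cembrano, Fischer and Klimm [4] proved the following.

- Loss $\alpha=1$ is achievable with $d+1$ vertices on $\mathcal G_n(d)$, and with $n-1$ vertices on $\mathcal G_n$.
- Loss $0$ is impossible for $n\ge3$.
- With $k\ge2$ vertices, loss $\lfloor (n-2)/(k-1)\rfloor+1$ is achievable on $\mathcal G_n$.

They asked for the optimal trade-off, and for the number of vertices needed for loss $1$. For $k=1$, Cembrano, Fischer, Hannon and Klimm [3] showed that the trivial loss $n-1$ is optimal on $\mathcal G_n$. Together these results give
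$$2\le K(n,\alpha)\le \lceil (n-1)/\alpha\rceil+1\qquad(1\le\alpha\le n-2).$$
To my knowledge, these bounds and $K(n,1)\le n-1$ are the best known. Later work such as [5, 6] concerns multiplicative guarantees.

### New results

All mechanisms below are deterministic and always select at least one vertex.

**Theorem 1.** There is an impartial mechanism on $\mathcal G_n$ that selects $O(\log^6 n\,\log\log n)$ vertices and is $O(\log^2 n\,\log\log n)$-min-additive.

For this number of vertices, the previous bound on the loss was $n/\mathrm{polylog}\,n$.

**Theorem 2.**

(a) $K(n,2)=O(n^{2/3}\log^{1/3}n)$.

(b) Fix an integer $D\ge2$ and let $\ell=\lceil\log D\rceil$. Then
$$K(n,\,120D^2\ell+1)=O_D\big(n^{(\ell+1)/D}\log n\big).$$

Previously, no sublinear bound was known for any constant loss.

**Theorem 3.** Define $a_1=1$ and $a_{i+1}=(i+2)a_i+1$, so that $a_i<(i+1)!$. Let $\alpha,k\ge1$ be integers. If $\mathcal G_n(d)$ admits an impartial $\alpha$-min-additive $k$-selection mechanism, then
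$$(2\alpha k+1)^{a_\alpha}>\min\{d+1,\lfloor n/2\rfloor\}.$$

For $\alpha=1$ this says $k\ge\frac12\min\{d+1,\lfloor n/2\rfloor\}$. Hence $K(n,1)=\Theta(n)$, and the bound $d+1$ of [4] is optimal within a factor of $2$ when $n\ge2d+2$. For $\alpha=2$ it gives $K(n,2)=\Omega(n^{1/4})$. Theorems 2(b) and 3 together give a characterization.

**Corollary 4.** A loss bounded independently of $n$ is achievable with $k(n)\ge1$ vertices if and only if $k(n)\ge n^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$.

### Method

The mechanism of [4] selects many vertices when each of them can demote its stronger rivals by withdrawing its votes. To prevent this, we divide the vertices into groups. From each indegree we subtract the distance between a *checksum* of the incoming edges and a *target*. If a vertex misses its target, some voters cannot lower its score at all. This leaves few possible winners in the group (Section 2).

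The targets of a group must be chosen without looking at that group's votes. This is a hat-guessing game in which the players want to guess *wrong*. Section 3 gives a strategy under which all but polylogarithmically many groups guess entirely wrong. The exceptional groups are then subdivided (Section 4).

Several standard ideas are used. Partitioning the voters goes back to [1, 9], and symmetrization in lower bounds appears in [3, 9]. The checksums resemble those of Graham and Sloane [8]. The modular-sum hat strategy is folklore (see [2]). Lemma 8 is a random-coding argument of the kind used in list decoding [7].

## 2. Scores that are hard to lower

We first turn an arbitrary single-winner rule into an impartial mechanism. This is the idea behind plurality with runners-up [4, 10].

**Lemma 5.** Suppose $w:\mathcal G_n\to V$ satisfies $\delta(w(G),G)\ge\Delta(G)-L$ for all $G$. Then
$$f_w(G)=\{v:\ w(G')=v\text{ for some $v$-variant $G'$ of }G\}$$
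is impartial, always nonempty, and $(L+1)$-min-additive.

*Proof.* Being $v$-variants is an equivalence relation, so $f_w$ is impartial and $w(G)\in f_w(G)$. If $G'$ witnesses $v\in f_w(G)$, then
$$\delta(v,G)=\delta(v,G')\ge\Delta(G')-L\ge\Delta(G)-1-L.\qquad\square$$

Fix integers $L\ge1$ and $p\ge2$. Let $\Lambda$ be the set of vectors in $\mathbb Z_p^L$ with exactly one nonzero coordinate, and put
$$\kappa=\kappa(L,p)=1+2Lp\ln(nLp).$$

**Lemma 6.** There is a labelling $\lambda:V\times V\to\Lambda$ with the following property. For any $t>\kappa$, any distinct $u_1,\dots,u_t\in V$ and any $\mu_1,\dots,\mu_t\in\Lambda$, there are $i<j$ with $\lambda(u_j,u_i)=\mu_i$.

*Proof.* It suffices to treat $t=\lfloor\kappa\rfloor+1$. Choose the labels independently and uniformly. Since $|\Lambda|\le Lp$, a union bound shows that the property fails with probability at most
$$(nLp)^t\exp\!\Big(-\frac{t(t-1)}{2Lp}\Big)<1.\qquad\square$$

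Fix such a labelling. It does not depend on the graph. For $C\subseteq V$ and $u\in C$, define the *checksum*
$$x_C(u,G)=\sum_{v\in C:\ v\to u\text{ in }G}\lambda(v,u)\ \in\mathbb Z_p^L .$$
A *target rule* for $C$ assigns to each $u\in C$ and each graph $G$ a vector $\gamma_C(u,G)\in\mathbb Z_p^L$ that **does not depend on the outgoing edges of vertices in $C$**. Given a target rule, define:

- the *defect* $e_C(u,G)$, the Hamming distance between $x_C(u,G)$ and $\gamma_C(u,G)$;
- the *score* $\sigma_C(u,G)=\delta(u,G)-e_C(u,G)$;
- the *champion* of $C$ in $G$, the vertex $u\in C$ that maximizes $(\sigma_C(u,G),u)$ lexicographically.

**Lemma 7.** For every nonempty $C$, every target rule for $C$ and every graph $G$:

(a) The champion has indegree at least $\max_{u\in C}\delta(u,G)-L$.

(b) If $u,v\in C$ and $G'$ is a $v$-variant of $G$, then $|e_C(u,G')-e_C(u,G)|\le1$.

(c) At most $\kappa$ vertices $v\in C$ both satisfy $e_C(v,G)>0$ and are the champion of $C$ in some $v$-variant of $G$.

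*Proof.* Part (a) holds because defects lie in $[0,L]$. In (b), the target of $u$ is unchanged and its checksum changes in at most one coordinate.

For (c), list the vertices in question as $u_1,\dots,u_t$ in decreasing order of $(\sigma_C(u,G),u)$. For each $i$, pick a nonzero coordinate of $x_C(u_i,G)-\gamma_C(u_i,G)$. Let $\mu_i\in\Lambda$ agree with this difference in that coordinate.

Suppose $t>\kappa$. Lemma 6 gives $i<j$ with $\lambda(u_j,u_i)=\mu_i$. Write $u=u_i$ and $v=u_j$, and let $G'$ be any $v$-variant of $G$. The targets of $C$ are the same in $G$ and $G'$, and so is the score of $v$. For $u$ there are three cases.

- The edge $v\to u$ is in both graphs or in neither. Then the score of $u$ is unchanged.
- The edge is added. Then the indegree of $u$ rises by $1$, and its defect rises by at most $1$.
- The edge is deleted. Then the indegree of $u$ falls by $1$. Its checksum decreases by $\mu_i$, so its defect also falls by $1$.

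In every case $\sigma_C(u,G')\ge\sigma_C(u,G)$, so $u$ still beats $v$. Thus $v$ is the champion in no $v$-variant, a contradiction. $\square$

**Proof of Theorem 2(a).** Take $L=1$ and $p=\lceil(n/\ln n)^{1/3}\rceil$. Arrange $V$ in an array with rows $C_i$, $i\in\mathbb Z_p$, and $\lceil n/p\rceil$ columns. The last column may be incomplete. Compute the checksum of each vertex with respect to its own row.

Let the target of $u\in C_i$ be $i$ minus the sum of the checksums of the other vertices in its column. Those checksums involve only edges inside other rows, so this is a target rule. The defect of $u$ is zero exactly when the checksums in its column sum to $i$. Hence each column contains at most one vertex of defect zero.

Let $w(G)$ be the champion of the row that contains the first vertex of maximum indegree. By Lemmas 5 and 7(a), $f_w$ is impartial and $2$-min-additive. By Lemma 7(c),
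$$|f_w(G)|\le\lceil n/p\rceil+p\,\kappa(1,p)=O(n/p+p^2\log n)=O(n^{2/3}\log^{1/3}n).\qquad\square$$

## 3. A hat game in which almost every team guesses wrong

Let $\mathcal P$ be a partition of $V$ into *cells*, and let each vertex wear a hat from a finite alphabet $A$. A *strategy* gives each vertex a guess in $A$ that depends only on the hats outside its cell. It is an *$(r,\tau)$-strategy* if, for every assignment of hats, at most $r$ cells contain more than $\tau$ vertices that guess their own hat correctly.

An $(r,\tau)$-strategy over $A$ yields one over any larger alphabet: map the larger alphabet onto $A$, apply the strategy, and guess a fixed preimage.

### 3.1 A code for sets

Let $Y$ and $Z$ be sets with $|Y|=2n^3$ and $|Z|=(2n|Y|^2)^2=64n^{14}$. Let $\mathcal H$ be the family of nonempty subsets of $Y$ of size at most $n$. Given $c:\mathcal H\times V\to Z$, say that a word $\omega\in Z^V$ *suggests* $H\in\mathcal H$ if $c(H,u)=\omega_u$ for at least $|H|/2$ vertices $u$.

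**Lemma 8.** There is a map $c$ for which every word suggests fewer than $2n$ sets.

*Proof.* Choose all values of $c$ independently and uniformly, and fix $\omega$. A set $H$ with $\lceil|H|/2\rceil=t$ is suggested with probability at most $(n/|Z|)^t$, and there are at most $|Y|^{2t}$ such sets. So the expected number $\eta$ of suggested sets satisfies
$$\eta\le\sum_{t\ge1}\Big(\frac{n|Y|^2}{|Z|}\Big)^t=\sum_{t\ge1}\Big(\frac1{2\sqrt{|Z|}}\Big)^t\le|Z|^{-1/2}.$$
The events for different $H$ are independent. The probability that at least $2n$ of them occur is therefore at most $\eta^{2n}/(2n)!<|Z|^{-n}$. A union bound over the $|Z|^n$ words finishes the proof. $\square$

Fix such a map $c$ and a symbol $z_0\in Z$, and set $c(\emptyset,u)=z_0$.

### 3.2 One round

Let $\Theta\subset[1,\infty)$ be a set of thresholds with $1\le|\Theta|\le n$, and put $\Sigma=Y\times Z^\Theta$. Since $n\ge2$, we have $|\Sigma|\le n^{24|\Theta|}$.

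**Lemma 9.** Let $U\subseteq V$ be partitioned into teams, and let each vertex of $U$ wear a hat from $\Sigma\cup\{\bot\}$. One can give each vertex a guess in $\Sigma$, depending only on the hats of the other teams, so that the following always holds. If $m$ hats differ from $\bot$, and two distinct teams make $m_1$ and $m_2$ correct guesses, then for every $\theta\in\Theta$,
$$m_2\ge\theta\quad\Longrightarrow\quad m_1<\frac m{2\theta}.\tag{1}$$

*Proof.* For each team $C$ and each $\theta\in\Theta$, define two objects from the hats in $U\setminus C$.

- $H_{C,\theta}$ is the set of $y\in Y$ that occur as the $Y$-coordinate of at least $\theta$ of these hats. Thus $|H_{C,\theta}|\le m/\theta\le n$.
- $\omega^{C,\theta}\in Z^V$ is a word. If $u\in U\setminus C$ has a hat other than $\bot$, the entry at $u$ is the $\theta$-coordinate of that hat. All other entries are $z_0$.

By Lemma 8, the sets suggested by the words $\omega^{C,\theta}$, $\theta\in\Theta$, together cover fewer than $|\Theta|\cdot2n\cdot n\le|Y|$ elements. Let $y_C$ be the first element of $Y$, in a fixed order, that they do not cover. A vertex $u\in C$ guesses
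$$\big(y_C,\ (c(H_{C,\theta},u))_{\theta\in\Theta}\big).$$

Suppose distinct teams $C_1,C_2$ have $m_2\ge\theta$ and $m_1\ge m/(2\theta)$. Put $H=H_{C_1,\theta}$.

The correct guessers in $C_2$ all have $Y$-coordinate $y_{C_2}$. There are at least $\theta$ of them, so $y_{C_2}\in H$.

Each correct guesser $u\in C_1$ satisfies $c(H,u)=\omega^{C_2,\theta}_u$. There are $m_1\ge|H|/2$ of them, so $\omega^{C_2,\theta}$ suggests $H$. But $y_{C_2}$ was chosen outside every set suggested by this word, a contradiction. $\square$

### 3.3 Many rounds

A *$b$-ary hierarchy of depth $D$* is a sequence of partitions $\mathcal P_0,\dots,\mathcal P_D$ of $V$ such that:

- $\mathcal P_0=\{V\}$, and $\mathcal P_D$ consists of singletons;
- each cell of $\mathcal P_{i-1}$ is a union of at most $b$ cells of $\mathcal P_i$, called its *children*.

Such a hierarchy exists whenever $b^D\ge n$. We regard cells at different depths as distinct, even if they are equal as sets.

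**Lemma 10.** Let $\mathcal P_h$ be any partition in a $b$-ary hierarchy of depth $D$.

(a) If $b=2$, then $\mathcal P_h$ has a $(\log^2(2n),\,0)$-strategy over an alphabet of size at most $n^{24D(1+\log\log(2n))}$.

(b) For each integer $1\le\ell\le n$, $\mathcal P_h$ has a $\big((Db)^{\ell-1},\,n^{2^{-\ell}}\big)$-strategy over an alphabet of size at most $n^{24D\ell}$.

*Proof.* We use the alphabet $\Sigma^h$, with $\Theta$ specified below. The $h$ coordinates are guessed in rounds $i=1,\dots,h$.

In round $i$, apply Lemma 9 inside each cell $P\in\mathcal P_{i-1}$, with the children of $P$ as teams. A vertex that guessed its first $i-1$ coordinates correctly enters the round wearing the $i$th coordinate of its hat. Every other vertex wears $\bot$.

We check by induction that the first $i$ guesses of a vertex in $C\in\mathcal P_i$ depend only on hats outside $C$. Let $P$ be the parent of $C$. The earlier guesses of all vertices of $P$ depend only on hats outside $P$. What a vertex of $P\setminus C$ wears in round $i$ depends only on those guesses and its own hat, and hence only on hats outside $C$. The same is then true of the round-$i$ guesses in $C$. So we have a valid strategy for $\mathcal P_h$.

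For a cell $C$ of depth $i\le h$, let $m(C)$ be the number of its vertices whose first $i$ guesses are correct. The root has $m(V)=n$, and $m$ does not increase from parent to child. Implication (1) holds with $m=m(P)$ for any two children of a cell $P$ of depth less than $h$.

(a) Take $\Theta=\{2^{2^s-1}: s\in\mathbb Z_{\ge0},\ 2^s\le\log(2n)\}$, so that $|\Theta|\le1+\log\log(2n)$. Put $\phi(C)=\log(2m(C))$ if $m(C)\ge1$, and $\phi(C)=0$ otherwise. We claim that for every cell $P$ of depth less than $h$,
$$\sum_{C\text{ child of }P}\phi(C)^2\le\phi(P)^2.\tag{2}$$
This is clear if at most one child has $m(C)\ge1$. Otherwise, let the two children have counts $m_1\ge m_2\ge1$ and values $\phi_1\ge\phi_2\ge1$. Choose $s$ with $2^s\le\phi_2<2^{s+1}$. Then $\theta=2^{2^s-1}$ lies in $\Theta$, and $m_2\ge\theta$. By (1),
$$\phi(P)>\phi_1+2^s>\phi_1+\phi_2/2.$$
Hence $\phi(P)^2\ge\phi_1^2+\phi_1\phi_2\ge\phi_1^2+\phi_2^2$, which proves (2).

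Iterating (2) gives $\sum_{C\in\mathcal P_h}\phi(C)^2\le\log^2(2n)$. Every cell containing a correct guesser contributes at least $1$ to this sum.

(b) Take $\Theta=\{n^{2^{-s}}:1\le s\le\ell\}$. In each cell, call one child with the largest value of $m$ *heavy* and the other children *light*.

If $\theta\in\Theta$ and $m(P)\le\theta^2$, then every light child $C$ of $P$ has $m(C)<\theta$. Otherwise both $C$ and the heavy child would have counts at least $\theta$, contradicting (1). By induction, for $s\le\ell$, a cell whose path from the root has at least $s$ light steps satisfies $m(C)\le n^{2^{-s}}$.

A cell of $\mathcal P_h$ with more than $n^{2^{-\ell}}$ correct guessers therefore has at most $\ell-1$ light steps. It is determined by the depths of these steps and the light children chosen. There are at most $(1+D(b-1))^{\ell-1}\le(Db)^{\ell-1}$ such cells. $\square$

## 4. The mechanism

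**Proposition 11.** Suppose that in a $b$-ary hierarchy of depth $D$, each of $\mathcal P_0,\dots,\mathcal P_{D-1}$ has an $(r,\tau)$-strategy over $\mathbb Z_p^B$. Then
$$K(n,5B+1)\le(1+Dbr)\big(\tau+\kappa(5B,p)\big).$$

*Proof.* Use the checksums of Section 2 with $L=5B$. Let $\mathrm{rep}:\mathbb Z_p^B\to\mathbb Z_p^{L}$ repeat each coordinate five times. This code has minimum distance $5$. So there is a map $\mathrm{dec}:\mathbb Z_p^L\to\mathbb Z_p^B$ with $\mathrm{dec}(x)=a$ whenever $x$ is within Hamming distance $2$ of $\mathrm{rep}(a)$.

*Targets.* Given $G$, play a separate hat game at each depth $h<D$. A vertex $u$ in a cell $C\in\mathcal P_h$ wears the hat $\mathrm{dec}(x_C(u,G))$. If its guess is $a$, set $\gamma_C(u,G)=\mathrm{rep}(a)$.

The hats outside $C$ depend only on edges inside the other cells of $\mathcal P_h$. Hence $\gamma_C$ is a target rule for $C$. Moreover,
$$e_C(u,G)\le2\quad\Longrightarrow\quad u\text{ guesses correctly in the depth-$h$ game for }G.\tag{3}$$

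*The rule.* Call a cell of depth less than $D$ *crowded in $G$* if more than $\tau$ of its vertices have defect at most $1$. A cell of depth $D$ is never crowded, and its champion is its only vertex.

Take the first vertex of maximum indegree in $G$. Among the uncrowded cells containing it, let $C(G)$ be the one of least depth. Let $w(G)$ be the champion of $C(G)$ in $G$. By Lemmas 5 and 7(a), $f_w$ is impartial and $(5B+1)$-min-additive.

It remains to bound $|f_w(G)|$ for a fixed $G$. For each $v\in f_w(G)$, choose a $v$-variant $G_v$ with $w(G_v)=v$. *Charge* $v$ to the cell $C(G_v)$, which contains $v$.

*Few cells are charged.* Suppose $v$ is charged to a cell with parent $P$. By the choice of $C(G_v)$, the cell $P$ is crowded in $G_v$. Since $v\in P$, Lemma 7(b) shows that more than $\tau$ vertices $u\in P$ have $e_P(u,G)\le2$. By (3), all of them guess correctly in the game for the fixed graph $G$ at the depth of $P$.

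At each of the $D$ depths, at most $r$ cells $P$ have this property. Counting their children and the root, at most $1+Dbr$ cells are charged.

*Each cell is charged few times.* A cell of depth $D$ is charged at most once. Suppose a cell $C$ of smaller depth is charged by some $v$. Then $v\in C$, and $C$ is uncrowded in $G_v$. By Lemma 7(b), every vertex of defect $0$ in $G$ has defect at most $1$ in $G_v$. So $C$ contains at most $\tau$ vertices of defect $0$ in $G$. By Lemma 7(c), at most $\kappa(5B,p)$ other vertices are charged to $C$.

Multiplying the two bounds completes the proof. $\square$

**Proof of Theorem 1.** Take $b=p=2$ and $D=\lceil\log n\rceil$. By Lemma 10(a), Proposition 11 applies with
$$r=\log^2(2n),\qquad\tau=0,\qquad B=O(\log^2n\,\log\log n).$$
The loss is $5B+1$. The number of selected vertices is at most
$$O(\log^3n)\cdot O(B\log n)=O(\log^6n\,\log\log n).\qquad\square$$

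**Proof of Theorem 2(b).** We may assume $n\ge\ell$. Take $b=p=\lceil n^{1/D}\rceil$ and $B=24D^2\ell$, so that $p^B\ge n^{24D\ell}$. By Lemma 10(b), Proposition 11 applies with $r=(Db)^{\ell-1}$ and $\tau=n^{2^{-\ell}}\le b$. The loss is $120D^2\ell+1$. The number of selected vertices is at most
$$\big(1+(Db)^\ell\big)\cdot O_D(b\log n)=O_D\big(n^{(\ell+1)/D}\log n\big).\qquad\square$$

## 5. The lower bound

**Proof of Theorem 3.** Suppose that $f$ is such a mechanism and that $(2\alpha k+1)^{a_\alpha}\le\min\{d+1,\lfloor n/2\rfloor\}$.

*Symmetrization.* Let $q_v(G)$ be the fraction of permutations $\pi$ of $V$ for which $\pi(v)\in f(\pi G)$. The following properties are immediate.

1. The value $q_v(G)$ is the same on all $v$-variants of $G$ in $\mathcal G_n(d)$.
2. If an automorphism of $G$ maps $v$ to $u$, then $q_v(G)=q_u(G)$.
3. We have $\sum_vq_v(G)\le k$. If $\Delta(G)>\alpha$, then also $\sum_vq_v(G)\ge1$.
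4. If $\delta(v,G)<\Delta(G)-\alpha$, then $q_v(G)=0$.

*Construction.* We define disjoint layers $V_0,\dots,V_\alpha$ and write $U_i=V_0\cup\dots\cup V_i$. Let $V_0=\{z\}$. For $0\le i<\alpha$, let
$$V_{i+1}=\big\{(R,j):\ R\subseteq U_i,\ |R|=i+1,\ 1\le j\le2\alpha k|V_i|\big\}.$$
All layers are nonempty. Put $S(z)=\emptyset$, and $S(u)=R$ for $u=(R,j)$. Let $H$ be the graph on $U_\alpha$ in which $v\to u$ exactly when $v\ne u$ and $v\notin S(u)$. With $M=|U_\alpha|$, every vertex of $V_i$ has indegree $M-1-i$.

We have $|U_1|=2\alpha k+1$ and $|U_{i+1}|\le(2\alpha k+1)|U_i|^{i+2}$. Hence $M\le(2\alpha k+1)^{a_\alpha}$, so $M\le d+1$ and $2M\le n$.

Let $G\in\mathcal G_n(d)$ consist of two disjoint copies of $H$ and $n-2M$ isolated vertices. Then $\Delta(G)=M-1>\alpha$. We show that $\sum_vq_v(G)<1$, contradicting property 3.

*Isolated vertices and the last layer.* Isolated vertices have $q_v(G)=0$ by property 4. If $v$ lies in layer $V_\alpha$ of one copy, replace its outgoing edges by a single edge to the vertex $z$ of the other copy. The maximum indegree becomes $M$, while $v$ still has indegree $M-1-\alpha$. Properties 1 and 4 give $q_v(G)=0$.

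*The other layers.* Let $v\in V_i$ with $i<\alpha$, and work in the copy containing $v$. Obtain $G'\in\mathcal G_n(d)$ by adding all missing edges from $v$ to $V_{i+1}$. For a vertex $y$ of this copy, let $S'(y)$ be the set of other vertices of the copy that have no edge to $y$ in $G'$. Then $S'(y)=S(y)\setminus\{v\}$ for $y\in U_{i+1}$, and $S'(y)=S(y)$ otherwise.

Let $u$ be any of the $2\alpha k|V_i|$ vertices of $V_{i+1}$ with $S(u)=S(v)\cup\{v\}$. Then $S'(u)=S'(v)$, and no set $S'(y)$ with $y\in U_{i+1}$ contains $u$ or $v$. So the transposition $\rho=(u\ v)$ of $U_{i+1}$ satisfies
$$S'(\rho(y))=\rho(S'(y)).$$
Extend $\rho$ successively to $V_{i+2},\dots,V_\alpha$ by $\rho(R,j)=(\rho(R),j)$, and let it fix all vertices outside the copy. The displayed identity then holds throughout the copy, so $\rho$ is an automorphism of $G'$.

Thus $v$ and all these vertices $u$ have the same value of $q$ in $G'$. Properties 1 and 3 give
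$$q_v(G)=q_v(G')\le\frac{k}{2\alpha k|V_i|+1}<\frac1{2\alpha|V_i|}.$$
Summing over the layers $V_0,\dots,V_{\alpha-1}$ of both copies gives $\sum_vq_v(G)<1$. $\square$

## 6. Very few winners, and what remains open

Theorems 1 and 2 are asymptotic. A simple partition argument also improves the trade-off of [4] for all parameters, by saving one vertex.

**Proposition 12.** $K(n,\alpha)\le\lceil(n-1)/\alpha\rceil$.

In particular, two vertices suffice for loss $\lfloor n/2\rfloor$, where the trade-off of [4] gives $n-1$.

*Proof.* Partition $V$ into $\lceil(n-1)/\alpha\rceil$ nonempty groups: one group $C_1$ of size at most $\alpha+1$, and the others of size at most $\alpha$. The *representative* of a group is its first vertex with the most in-neighbours outside the group. Let $G^{-v}$ be $G$ with the outgoing edges of $v$ deleted. Select a representative $v$ if
$$\delta(v,G)\ge\Delta(G^{-v})-\alpha+1.$$
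This rule is impartial, and every selected vertex has indegree at least $\Delta(G)-\alpha$. We check that some vertex is selected.

If a group other than $C_1$ contains a vertex of maximum indegree, its representative has indegree at least $\Delta(G)-\alpha+1$ and is selected.

Otherwise, the representative $v$ of $C_1$ has $\delta(v,G)\ge\Delta(G)-\alpha$. Every vertex outside $C_1$ has indegree at most $\Delta(G)-1\le\delta(v,G)+\alpha-1$. In $G^{-v}$, every vertex of $C_1\setminus\{v\}$ has at most $\delta(v,G)$ in-neighbours outside $C_1$ and at most $\alpha-1$ inside. So $v$ is selected. $\square$

Three questions remain open.

- What is the optimal loss for a constant number $k\ge2$ of selected vertices?
- What is the correct exponent of $n$ in $K(n,\alpha)$ for fixed $\alpha\ge2$?
- Can Theorem 1 be achieved by an explicit polynomial-time mechanism? The tables $\lambda$ and $c$ come from the probabilistic method, and no bound on running time is claimed here.

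## References

1. N. Alon, F. Fischer, A. Procaccia, M. Tennenholtz. Sum of us: Strategyproof selection from the selectors. *TARK* 2011, 101–110.
2. S. Butler, M. T. Hajiaghayi, R. D. Kleinberg, T. Leighton. Hat guessing games. *SIAM J. Discrete Math.* 22 (2008), 592–605.
3. J. Cembrano, F. Fischer, D. Hannon, M. Klimm. Impartial selection with additive guarantees via iterated deletion. *EC* 2022; arXiv:2205.08979.
4. J. Cembrano, F. Fischer, M. Klimm. Optimal impartial correspondences. arXiv:2301.04544.
5. J. Cembrano, F. Fischer, M. Klimm. Improved bounds for single-nomination impartial selection. arXiv:2305.09998.
6. J. Cembrano, S. M. Griesbach, M. J. Stahlberg. Deterministic impartial selection with weights. arXiv:2310.14991.
7. P. Elias. Error-correcting codes for list decoding. *IEEE Trans. Inform. Theory* 37 (1991), 5–12.
8. R. L. Graham, N. J. A. Sloane. Lower bounds for constant weight codes. *IEEE Trans. Inform. Theory* 26 (1980), 37–43.
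9. R. Holzman, H. Moulin. Impartial nominations for a prize. *Econometrica* 81 (2013), 173–196.
10. S. Tamura, S. Ohseto. Impartial nomination correspondences. *Social Choice and Welfare* 43 (2014), 47–54.
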